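\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddc}{dd^c}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lelong numbers at arbitrary singularities]{Lelong numbers of directed currents at arbitrary singularities of holomorphic foliations by curves}
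\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Fc$ be a holomorphic foliation by curves near $0\in\C^n$, with an arbitrary singularity at $0$. We compute the Lelong number at $0$ of every positive $\ddc$-closed current directed by $\Fc$. It vanishes if and only if the current gives no mass to a certain set of leaves which depends only on $\Fc$. We determine this set for all non-degenerate singularities, linearizable or not, and for all singularities in dimension $2$. In the non-degenerate case the criterion holds for all directed positive harmonic currents. An application to compact manifolds is given.
\end{abstract}

\maketitle

\section{Introduction}

This article determines when a current directed by a singular holomorphic foliation has zero Lelong number at a singular point. Earlier answers concern linearizable singularities. Our main result assumes nothing about the singularity.

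Let $v\not\equiv0$ be a holomorphic vector field near the closure of the unit ball $\B\subset\C^n$, $n\geq2$, with $v(0)=0$. Let $E$ be its zero set in $\B$, and let $\Fc$ be the foliation which it defines on $\B\setminus E$. The function
$$u(z):=-\log\|z\|$$
is positive and superharmonic on each leaf. Let $H$ be the function on $\B\setminus E$ whose restriction to each leaf is the greatest harmonic minorant of $u$ on that leaf. On a given leaf, either $H\equiv0$ or $H>0$. In the second case we call the leaf a \emph{generalized separatrix}. Put $\Sc:=\{H>0\}$.

\begin{theorem}[Main Theorem]\label{T:main}
Let $T$ be a positive $\ddc$-closed current on $\B$, directed by $\Fc$ and giving no mass to $E$. Then
\begin{equation}\label{e:main}
\int_{\{a<H<b\}}T\wedge dH\wedge d^cH=(b-a)\,\nu(T,0)\qquad\text{for all } 0\leq a<b.
\end{equation}
In particular, the Lelong number $\nu(T,0)$ vanishes if and only if $T$ gives no mass to $\Sc$.
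\end{theorem}

The derivatives of $H$ are taken along the leaves. The set $E$ may have any dimension. No leaf can be removed from $\Sc$: each generalized separatrix carries, near $0$, a current as above with positive Lelong number (Lemma \ref{L:Green-current}).

The next two theorems identify $\Sc$. Suppose first that $0$ is \emph{non-degenerate}, that is, $A:=Dv(0)$ is invertible. For each open ray $\ell=e^{i\alpha}\R_{>0}$ containing an eigenvalue of $A$, let $V_\ell$ be the sum of the generalized eigenspaces of the eigenvalues on $\ell$. There is a unique germ of invariant complex submanifold $W_\ell$ with tangent space $V_\ell$ at $0$. Put $W:=\bigcup_\ell W_\ell$. In this case $T$ need only be harmonic, that is, $\ddc$-closed outside the singular point.

\begin{theorem}\label{T:nondeg}
Suppose that $0$ is non-degenerate. After shrinking the ball, $\Sc$ and $W\setminus\{0\}$ coincide near $0$. A positive harmonic current $T$ directed by $\Fc$ satisfies $\nu(T,0)=0$ if and only if it gives no mass to $W$ in some neighborhood of $0$.
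\end{theorem}

Suppose next that $n=2$ and $E=\{0\}$. By Seidenberg \cite{Se}, there is a composition $\pi$ of point blow-ups, with exceptional divisor $D=\pi^{-1}(0)$, having the following properties. Each singular point of the lifted foliation is either non-degenerate with ratio of eigenvalues outside $\mathbb Q_{>0}$, or a saddle-node. Each non-invariant component of $D$ contains no singular point and is everywhere transverse to the leaves. A \emph{node} is a non-degenerate point with positive ratio. A saddle-node is \emph{tangent} if its weak separatrix lies in $D$. Let $\Pc$ be the finite set of nodes and tangent saddle-nodes.

\begin{theorem}\label{T:plane}
Suppose that $n=2$ and $E=\{0\}$. A leaf is a generalized separatrix if and only if it contains a separatrix or its lift by $\pi$ accumulates at a point of $\Pc$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] every diffuse directed positive $\ddc$-closed current defined near $0$ has zero Lelong number at $0$;
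\item[(b)] $\Fc$ has finitely many separatrices at $0$, and $\Pc=\varnothing$.
\end{enumerate}
\end{theorem}

In the usual terminology, (b) says that $\Fc$ is non-dicritical, is of second type \cite{MS}, and has no nodal separator \cite{MM}. These local results have the following global consequence.

\begin{theorem}\label{T:global}
Let $\Fc$ be a holomorphic foliation by curves on a compact complex manifold $X$, with finitely many singular points and no invariant compact analytic curve. Assume that each singular point is of one of the following types:
\begin{enumerate}
\item it is non-degenerate, and no two of its eigenvalues, counted with multiplicity, have a positive ratio;
\item $\dim X=2$ and it satisfies condition {\rm(b)} above.
\end{enumerate}
Then every positive harmonic current directed by $\Fc$ is diffuse and has zero Lelong number at every point of $X$.
\end{theorem}

The closest earlier result is due to Nguy\^en \cite[Theorem 1.1]{N2}. It treats $v=\sum\lambda_jz_j\,\partial/\partial z_j$, with all $\lambda_j\neq0$ and some $\lambda_k/\lambda_l\notin\R$, and gives $\nu(T,0)=0$ if $T$ has no mass on the coordinate hyperplanes. The case $n=2$ is in \cite{N1} and builds on Forn{\ae}ss--Sibony \cite{FS}. Dinh--Wu \cite{DW} showed that the resulting mass estimate is sharp. For such a field each $W_\ell$ lies in a coordinate hyperplane, so Theorem \ref{T:nondeg} contains Nguy\^en's theorem. It removes linearizability, allows negative ratios, resonances and Jordan blocks, and replaces the hyperplanes by the exact exceptional set. For example, at a hyperbolic singularity only $n$ curves have to be excluded.

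Chen \cite{Ch1} studied linear singularities in $\C^2$ with real ratio $\lambda$. He proved that the Lelong number is positive for $\lambda>0$. For $\lambda<0$ and currents without mass on the axes, he proved that it vanishes under a periodicity assumption, which is automatic for rational $\lambda$. He left open the remaining irrational case, and raised the problem of degenerate singularities. Theorem \ref{T:nondeg} settles the first question. Theorems \ref{T:main} and \ref{T:plane} answer the second for $\ddc$-closed currents.

Theorem \ref{T:global} extends \cite[Theorem 1.3]{N2}, which requires hyperbolic linearizable singularities and the absence of entire curves tangent to $\Fc$. On K\"ahler manifolds the diffuseness assertion is known, see \cite{DNS2,DNN}.

The proofs in \cite{N1,N2,Ch1} rest on explicit parametrizations of the leaves and on their Poisson kernels, which are not available here. Our main idea is to use the Riesz decomposition of $u$ on each leaf, and to show that the potential part contributes nothing to the Lelong number. To locate $\Sc$, we prove a maximum principle in the spirit of Omori and Yau \cite{Om,Ya}. It shows that, along a sequence in a generalized separatrix, the logarithmic derivatives of finitely many given holomorphic functions become positively proportional.

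Section \ref{S:background} contains the background. Section \ref{S:geometry} describes the generalized separatrices. Section \ref{S:estimates} gives the estimate which handles harmonic currents at a non-degenerate point. The local theorems are proved in Section \ref{S:proofs}. Section \ref{S:global} proves Theorem \ref{T:global}, shows that $\ddc$-closedness at $0$ cannot be dropped from the Main Theorem, and states what remains open.

\smallskip
\noindent{\bf Notation.} $\D$ is the unit disc, $dA$ is the area measure on $\C$, and $\ddc=\frac i\pi\partial\overline\partial$. We put $\B^*:=\B\setminus E$, and $L_x$ is the leaf through $x$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Background}\label{S:background}

\subsection{Directed currents and Lelong numbers}

Let $\varphi_\zeta$ be the local flow of $v$ and put $\Delta:=v\overline v$. On a leaf parametrized by the flow we have $v=\partial/\partial\zeta$ and $\Delta=\partial^2/\partial\zeta\partial\overline\zeta$. If $f$ is a holomorphic map from a leaf to a Hermitian space and $u_f:=-\log\|f\|$, then
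\begin{equation}\label{e:uf}
vu_f=-\frac{\langle vf,f\rangle}{2\|f\|^2},\qquad
\Delta u_f=-\frac{\|vf+2(vu_f)f\|^2}{2\|f\|^2},\qquad
\frac{\|vf\|^2}{\|f\|^2}=4|vu_f|^2+2|\Delta u_f|.
\end{equation}

A \emph{positive harmonic current} directed by $\Fc$ is a current $T$ on $\B^*$ which in each flow box has the form $\int h_t[P_t]\,d\mu(t)$. Here the $P_t$ are the plaques, $h_t>0$ is harmonic and $\mu$ is a positive measure. Equivalently, $T$ is positive, of bidimension $(1,1)$, tangent to $\Fc$ and $\ddc$-closed on $\B^*$, see \cite{DNS1}. It is \emph{diffuse} if it gives no mass to any leaf. We call it a \emph{directed positive $\ddc$-closed current} if it has locally finite mass in $\B$ and its extension by zero is $\ddc$-closed on $\B$. These are the currents of Theorem \ref{T:main}.

There is a positive Radon measure $m$ on $\B^*$ such that
$$T\wedge\ddc w=(\Delta w)\,m,\qquad T\wedge dw\wedge d^cw=|vw|^2\,m$$
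for smooth real functions $w$. We use these formulas as definitions when $w$ is Borel and of class $\Cc^2$ along the leaves. A Borel set which meets each plaque in a set of zero area is $m$-null. The Lelong number is
$$\nu(T,0):=\limsup_{r\to0}\frac1{2r^2}\int_{r\B}T\wedge\ddc\|z\|^2=\limsup_{r\to0}\frac1{2r^2}\int_{r\B}\|v\|^2dm .$$
Its vanishing does not depend on the coordinates.

Throughout, $\chi$ is a smooth convex function on $\R$ which vanishes near $(-\infty,0]$, and whose second derivative has compact support and integral $1$. The next lemma is a form of the Lelong--Jensen formula of Skoda \cite{Sk}.

\begin{lemma}\label{L:Jensen}
If $T$ is a directed positive $\ddc$-closed current, then $\chi'(u)\Delta u$ and $\Delta\chi(u)$ are $m$-integrable, and $\int\Delta\chi(u)\,dm=\nu(T,0)$.
\end{lemma}

\begin{proof}
Let $u_r$ be equal to $u$ outside $r\B$ and to $-\log r+\frac12(1-\|z\|^2/r^2)$ inside. Then $\chi(u_r)$ is of class $\Cc^{1,1}$ with compact support in $\B$. If $r$ is small and $T$ has no mass on $\partial(r\B)$, regularization gives $\int\Delta\chi(u_r)\,dm=0$, that is,
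$$\int_{\B\setminus r\B}\Delta\chi(u)\,dm=\frac1{2r^2}\int_{r\B}\|v\|^2dm\geq 0.$$
Near $0$ we have $\Delta\chi(u)=\Delta u\leq0$. Let $r\to0$.
\end{proof}

\subsection{Stokes' formula for bounded functions}

Let $\mathcal W$ be the space of bounded real Borel functions $w$ on $\B^*$ which are $\Cc^2$ along the leaves, vanish outside some ball $r\B$ with $r<1$, and satisfy $(\Delta w)^-\in L^1(m)$. No continuity at $E$ is required. For functions which are constant near a finite singular set, a related formula appears in \cite[Section 2]{Ch2}.

\begin{lemma}\label{L:Stokes}
Let $T$ be a positive harmonic current and let $w\in\mathcal W$.
\begin{enumerate}
\item If $w\geq0$, then $\int\Delta w\,dm\leq0$.
\item If $T$ is $\ddc$-closed on $\B$, then $\Delta w\in L^1(m)$ and $\int\Delta w\,dm=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\Cc^\infty_c(\B^*)$, the function $\zeta\mapsto\int f\circ\varphi_\zeta\,dm$ is harmonic near $0$. So on a given compact subset of $\B^*$, the mean of $(\varphi_\zeta)_*m$ over any small circle $|\zeta|=t$ is equal to $m$. Suppose first that $w$ vanishes outside a compact subset of $\B^*$. We integrate Green's formula
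$$\frac1{2\pi}\int_0^{2\pi}w(\varphi_{te^{i\alpha}}x)\,d\alpha-w(x)=\frac2\pi\int_{|\zeta|<t}\log\frac t{|\zeta|}\,\Delta w(\varphi_\zeta x)\,dA(\zeta)$$
against $m$ and obtain $\int\Delta w\,dm=0$.

(1) Put $s_\epsilon:=w/\epsilon+\log(\|v\|/\sup_\B\|v\|)$ and $w_\epsilon:=\epsilon\chi(s_\epsilon)$. Since $w$ is bounded, $w_\epsilon$ vanishes outside a compact subset of $\B^*$. Since $\log\|v\|$ is subharmonic on the leaves, $\Delta w_\epsilon\geq\chi'(s_\epsilon)\Delta w$. The first case gives $\int\chi'(s_\epsilon)\Delta w\,dm\leq0$. As $\epsilon\to0$, $\chi'(s_\epsilon)$ tends to the indicator function of $\{w>0\}$. On each plaque, $\Delta w=0$ almost everywhere on $\{w=0\}$. We conclude by Fatou's lemma.

(2) Choose $\Phi\in\Cc_c^\infty(\B)$ with $\Phi\geq|w|$. Then $|\Delta\Phi|\leq C\|v\|^2$ is integrable and $\int\Delta\Phi\,dm=0$. Assertion (1) for $\Phi+w$ gives $\int\Delta w\,dm\leq0$, so $\Delta w$ is integrable. Assertion (1) for $\Phi-w$ gives the opposite inequality.
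\end{proof}

We recover the following known fact, see \cite{AB}.

\begin{corollary}\label{C:flux}
Suppose that $E=\{0\}$. A positive harmonic current $T$ has finite mass near $0$, and its extension by zero satisfies $\ddc T=-\kappa\delta_0$ with $\kappa\geq0$. If $\nu(T,0)=0$, then $\kappa=0$.
\end{corollary}

\begin{proof}
Let $\Phi\in\Cc_c^\infty(\B)$ be non-negative and equal to $1$ near $0$. Lemma \ref{L:Stokes}(1) for $\Phi\|z\|^2$ shows that the mass is finite. The same lemma then shows that $\ddc T$ is a negative measure. Finally, $\kappa=-\langle T,\ddc\Phi(z/r)\rangle\leq Cr^{-2}\int_{r\B}\|v\|^2dm$ for small $r$.
\end{proof}

\subsection{Green potentials on the leaves}

Each leaf carries non-constant bounded holomorphic functions. So it is covered by $\D$ and has a Green function.

\begin{lemma}\label{L:max}
Let $\phi:\D\to L$ be the universal covering of a leaf. Then $u\circ\phi$ has radial limit $0$ almost everywhere. Hence a subharmonic function $w$ on $L$ which is bounded above and satisfies $w\leq Cu$ is non-positive.
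\end{lemma}

\begin{proof}
The bounded map $\phi$ has radial limits almost everywhere. Such a limit cannot lie in $\B^*$. Otherwise the image of the radius would end in one plaque and converge in $L$, which is impossible for a covering. The limit lies in $E$ only on a null set, because $v\circ\phi$ is bounded, holomorphic and non-zero. So almost all limits lie in $\partial\B$. The last assertion follows from the maximum principle for $w\circ\phi$.
\end{proof}

For $f\geq0$ on $\B^*$, let $Gf$ be the Green potential of $f$ on each leaf, normalized by $\Delta Gf=-f$. Explicitly, let $\phi:\D\to L_x$ be a universal covering with $\phi(0)=x$, and write $\phi'=\tau\cdot(v\circ\phi)$ with $\tau$ holomorphic. Then
$$Gf(x)=\frac2\pi\int_\D\log\frac1{|\zeta|}\,f(\phi(\zeta))\,|\tau(\zeta)|^2dA(\zeta).$$

If $f$ is continuous, then $Gf$ is lower semicontinuous on $\B^*$. Indeed, fix $r<1$. For $y$ near $x$, the equation $\psi'=\tau\cdot(v\circ\psi)$, $\psi(0)=y$, has a solution $\psi_y:r\overline\D\to L_y$, which tends uniformly to $\phi$ as $y\to x$. Since $Gf\circ\psi_y$ is non-negative and superharmonic,
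$$Gf(y)\geq\frac2\pi\int_{r\D}\log\frac r{|\zeta|}\,(f\circ\psi_y)\,|\tau|^2dA.$$
It suffices to let $y\to x$ and then $r\to1$.

Lemma \ref{L:max} and the Riesz decomposition give
\begin{equation}\label{e:G}
G(\|v\|^2)=1-\|z\|^2\leq 2u,\qquad G(-\Delta\Phi)=\Phi\quad\text{for }\Phi\in\Cc_c^\infty(\B).
\end{equation}
The Riesz decomposition of $u$ is
$$u=H+g,\qquad g:=G(-\Delta u).$$
In particular $H$ is Borel. Fix a smooth non-increasing function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $g_j:=G(-\theta(u/j)\Delta u)$. On the support of its Riesz measure we have $g_j\leq u\leq2j$. By the domination principle,
\begin{equation}\label{e:gj}
0\leq g_j\leq\min(g,2j),\qquad \Delta u\leq\Delta g_j\leq0,\qquad g_j\nearrow g.
\end{equation}
On a relatively compact open subset of a leaf, $g-g_j$ is harmonic for large $j$. So $g_j\to g$ along the leaves together with all derivatives.

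\section{Geometry of generalized separatrices}\label{S:geometry}

\subsection{First properties}

\begin{lemma}\label{L:criteria}
For a leaf $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is a generalized separatrix;
\item some subharmonic function $w\leq Cu$ on $L$ is positive at some point;
\item there are a holomorphic map $\psi:\D\to L$ and a non-constant inner function $S$ with $\|\psi\|\leq C|S|$.
\end{enumerate}
If $\B'\Subset\B$ is a ball centered at $0$ in any holomorphic coordinates, they are also equivalent to:
\begin{enumerate}
\item[(4)] $L$ contains a generalized separatrix of the foliation restricted to $\B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subharmonic minorant of $u$ is at most $H$, so (1) and (2) are equivalent. If (1) holds, let $\psi$ be the universal covering and choose $S$ with $-\log|S|=H\circ\psi$. Then $S$ is inner by Lemma \ref{L:max}, and (3) holds.

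Assume (3). The map $\psi/S$ is bounded and its boundary values have norm at most $1$. So $k:=-\log|S|$ is a positive harmonic function with $k\leq u\circ\psi$. Suppose that $H=0$ on $L$, so that $u=g$. By \eqref{e:gj}, the subharmonic function $k-(g-g_j)\circ\psi$ is at most $\min(k,2j)$. Since $k$ has radial limit $0$ almost everywhere, this function is non-positive. Letting $j\to\infty$ gives $k\leq0$, a contradiction.

Condition (4) implies (3). If (1) holds, then $H$ is unbounded on $L$ by Lemma \ref{L:max}. For large $M$, the function $H-M$ satisfies (2) on some component of $L\cap\B'$.
\end{proof}

So we may shrink the ball and change coordinates. We will use (3) in the following form. Let $\C_+:=\{\Re\zeta>0\}$. Then $L\subset\Sc$ as soon as there is a holomorphic map
\begin{equation}\label{e:halfplane}
\psi:\C_+\to L\quad\text{with}\quad\|\psi(\zeta)\|\leq Ce^{-c\Re\zeta}.
\end{equation}
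This applies when $L$ contains a separatrix, by which we mean a punctured germ of irreducible analytic curve through $0$.

\subsection{An asymptotic maximum principle}

\begin{proposition}\label{P:asymptotic}
Let $L$ be a generalized separatrix. Let $f_1,\dots,f_N$ be holomorphic maps from $L$ to unit balls, none identically zero, and put $u_j:=-\log\|f_j\|$. There are numbers $a_j\in[0,\infty)$ with the following properties.
\begin{enumerate}
\item There is a sequence $x_k\in L$, at which $vH\neq0$ and all $u_j$ are finite, along which
$$H\to\infty,\qquad\frac{u_j}H\to a_j,\qquad\frac{vu_j}{vH}\to a_j,\qquad\frac{H\,\Delta u_j}{|vH|^2}\to0.$$
\item For each $\eta>0$ there is a subharmonic function $w\not\equiv0$ on $L$, with $0\leq w\leq H$, such that $H>1/\eta$ and $|u_j/H-a_j|<\eta$ on $\{w>0\}$.
\end{enumerate}
\end{proposition}

Note that $x_k\to0$, because $u\geq H$. For the same reason, $a_j\geq1$ whenever $\|f_j\|\leq\|z\|$.

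\begin{proof}
Put $u_0:=1$. For $\gamma\in(0,\infty)^{N+1}$ let $\beta(\gamma):=\inf_L\sum_{j=0}^N\gamma_ju_j/H$. This function is finite, concave, non-decreasing and positively homogeneous. Fix a point $\gamma$ where it is differentiable, and let $(a_0,\dots,a_N)$ be its gradient there. For $\delta>0$ put
$$b_j:=\frac{\beta(\gamma+\delta e_j)-\beta(\gamma)}\delta,\qquad s_*:=\sum_j\gamma_ju_j-\beta(\gamma)H,\qquad s_j:=s_*+\delta(u_j-b_jH).$$
Then $b_j\to a_j$ as $\delta\to0$. The $K:=N+2$ functions $s_i$, $i\in\{*,0,\dots,N\}$, are non-negative and superharmonic. Moreover,
$$\inf_L\sum_i\frac{s_i}H=\beta\Big(K\gamma+\delta\sum_je_j\Big)-K\beta(\gamma)-\delta\sum_jb_j=o(\delta).$$
Choose $\epsilon=\epsilon(\delta)=o(\delta)$ strictly larger than this infimum, and set
$$\tau_i:=\frac{s_i}{2\epsilon H},\qquad F:=\frac12+\sum_i(e^{-\tau_i}-1).$$
The function $F$ is continuous, at most $\frac12$, and positive somewhere. On $\{F>0\}$ we have $e^{-\tau_i}>\frac12$, so $s_i<2\epsilon H$ for all $i$. Hence
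\begin{equation}\label{e:close}
|u_j/H-b_j|\leq2\epsilon/\delta\qquad(0\leq j\leq N).
\end{equation}
For $j=0$ this bounds $H$ from below on $\{F>0\}$, so $F^+\leq Cu$. By Lemma \ref{L:max}, $F^+$ is not subharmonic. So there is a point $x$ with $F(x)>0$ and $\Delta F(x)<0$.

Put $\omega:=vH/H$. Since $H$ is harmonic,
$$\Delta F=\sum_ie^{-\tau_i}\Big(|v\tau_i+\omega|^2+\frac{|\Delta s_i|}{2\epsilon H}-|\omega|^2\Big).$$
Thus at $x$ we have $\omega\neq0$ and
$$|v\tau_i+\omega|^2+\frac{|\Delta s_i|}{2\epsilon H}\leq2K|\omega|^2.$$
As $vs_i=2\epsilon H(v\tau_i+\tau_i\omega)$, we get $|vs_i|\leq C\epsilon|vH|$ and $H|\Delta s_i|\leq C\epsilon|vH|^2$ at $x$, where $C$ depends only on $K$. Therefore, at $x$,
$$\Big|\frac{vu_j}{vH}-b_j\Big|\leq\frac{2C\epsilon}\delta,\qquad\frac{H|\Delta u_j|}{|vH|^2}\leq\frac{C\epsilon}{\gamma_j}.$$
Let $\delta\to0$. The case $j=0$ gives $a_0=0$, and then \eqref{e:close} gives $H(x)\to\infty$. This proves (1).

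For (2), take $w:=(\epsilon H-\sum_is_i)^+$ with $\delta$ small. The inequalities \eqref{e:close} hold on $\{w>0\}$ too.
\end{proof}

\subsection{Non-degenerate singularities}\label{SS:nondeg}

We first recall why $W_\ell$ exists. Multiplying $v$ by a constant, we may assume that $\ell=\R_{<0}$. Take $\xi=e^{i\alpha}$ with $\alpha<\pi/2$ close to $\pi/2$. Then $0$ is a hyperbolic fixed point of $\varphi_\xi$ and of $\varphi_{\overline\xi}$. An eigenvalue $\lambda$ of $A$ satisfies both $|e^{\xi\lambda}|<1$ and $|e^{\overline\xi\lambda}|<1$ exactly when $\lambda\in\ell$. The stable manifold of $\varphi_\xi$ is a complex submanifold, and it is invariant because the flow commutes with $\varphi_\xi$. Inside it, let $W_\ell$ be the stable manifold of $\varphi_{\overline\xi}$. Any invariant germ tangent to $V_\ell$ is contracted by both maps, which gives uniqueness.

We shrink and rescale the ball so that $c\|z\|\leq\|v\|\leq C\|z\|$ on $2\B$. If there is only one ray, then $W=\B$. Otherwise we may assume that $W_\ell=\{f_\ell=0\}$ for a submersion $f_\ell$ on $2\B$ with $\|f_\ell\|\leq\|z\|$, and that
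$$vf_\ell=A_\ell(z)f_\ell$$
for a bounded holomorphic matrix $A_\ell$. The eigenvalues of $A_\ell(0)$ are those of $A$ which are not on $\ell$. Put $u_\ell:=-\log\|f_\ell\|\geq u$. By \eqref{e:uf}, the functions $vu$ and $vu_\ell$ are bounded, and
\begin{equation}\label{e:elliptic}
|vu|^2+|\Delta u|\geq c.
\end{equation}

\begin{lemma}\label{L:eigen}
There are no numbers $a_\ell\geq0$ and no sequence $x_k\to0$ in $\B\setminus W$ along which, for all $\ell$,
$$\Delta u\to0,\qquad\Delta u_\ell\to0,\qquad vu_\ell-a_\ell\,vu\to0.$$
\end{lemma}

\begin{proof}
Suppose that they exist. By the second formula of \eqref{e:uf}, after passing to a subsequence, $-2vu(x_k)$ tends to an eigenvalue $\lambda$ of $A$. Let $\ell$ be the ray of $\lambda$. By the same formula, the limit $a_\ell\lambda$ of $-2vu_\ell(x_k)$ is an eigenvalue of $A_\ell(0)$. But this matrix has no eigenvalue in $\ell\cup\{0\}$.
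\end{proof}

\begin{proposition}\label{P:nondeg}
We have $\Sc\subset W$. For every $x\in W\setminus\{0\}$ close enough to $0$, the leaf $L_x$ admits a map as in \eqref{e:halfplane}; in particular $x\in\Sc$.
\end{proposition}

\begin{proof}
Suppose that $L\subset\Sc$ is not contained in $W$. Then it is disjoint from $W$. Apply Proposition \ref{P:asymptotic} to $z$ and the $f_\ell$. The limit of $vu/vH$ is at least $1$, so $vH(x_k)$ is bounded. Hence the sequence $x_k$ contradicts Lemma \ref{L:eigen}.

For the second assertion, assume again that $\ell=\R_{<0}$. The eigenvalues of $v|_{W_\ell}$ are negative. By the Poincar\'e--Dulac theorem \cite[Section 5]{IY}, in suitable holomorphic coordinates on $W_\ell$ the flow has components $e^{\lambda_j\zeta}p_j(\zeta,x)$, where the $p_j$ are polynomials vanishing for $x=0$. So there are $a,N>0$ with
$$\|\varphi_\zeta(x)\|\leq C\|x\|\,|1+\zeta|^Ne^{-a\Re\zeta}\qquad\text{for }\Re\zeta\geq0$$
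in these coordinates. Substitute $\zeta=\xi+(N/a)\log(1+\xi)$ with $\xi\in\C_+$. The bound becomes $C\|x\|e^{-a\Re\xi}$. For small $x$ the resulting map stays in the coordinate domain, and it satisfies \eqref{e:halfplane}.
\end{proof}

\subsection{Saddle-nodes}

Let $n=2$ and let $0$ be a saddle-node. After a change of coordinates and multiplication by a unit, $v$ has Dulac's form
\begin{equation}\label{e:Dulac}
v=x^{p+1}\frac\partial{\partial x}+\big(y(1+\lambda x^p)+x^{p+1}R(x,y)\big)\frac\partial{\partial y},\qquad p\geq1.
\end{equation}
The strong separatrix is $\{x=0\}$. The weak separatrix is a formal invariant curve $y=s(x)$. If it converges, replacing $y$ by $y-s(x)$ gives
\begin{equation}\label{e:convergent}
v=x^{p+1}\frac\partial{\partial x}+y\,a(x,y)\frac\partial{\partial y},\qquad a(0,0)=1.
\end{equation}

We use the following classical facts \cite{HKM,MR}. For $j\in\Z/p\Z$ and small $r$, consider the sectors
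$$V_j^\pm:=\{0<|x|<r,\ -\pi/4<\pm(p\arg x-2\pi j)<5\pi/4\}.$$
On $V_j^\pm\times r\D$ the field \eqref{e:Dulac} has a first integral $c_j^\pm=Y_j^\pm\,x^{-\lambda}e^{1/(px^p)}$, where $Y_j^\pm$ is the bounded holomorphic function given by the sectorial normalization. Where $|p\arg x-2\pi j|<\pi/4$, the difference $c_j^+-c_j^-$ is a constant $\tau_j$. The weak separatrix converges if and only if all $\tau_j$ vanish.

\begin{lemma}\label{L:saddle-node}
Let $0$ be a saddle-node.
\begin{enumerate}
\item Every generalized separatrix contains a separatrix.
\item In the case \eqref{e:convergent}, let $N$ be a neighborhood of $0$. Every leaf of $\Fc|_N$ passing close enough to $0$ and disjoint from the axes admits a holomorphic map $\psi$ from $\C_+$ with $|y\circ\psi(\zeta)|\leq e^{-\Re\zeta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may work in a small ball. In the case \eqref{e:convergent}, suppose that $L\subset\Sc$ is disjoint from the axes. Proposition \ref{P:asymptotic} for $x$ and $y$ gives a sequence tending to $0$ along which $(vx/x)/(vy/y)$ has a positive limit. But this quotient equals $x^p/a$, which tends to $0$.

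Suppose now that the weak separatrix diverges. We claim that, in a small ball, $\arg x$ varies by at most $4\pi$ along every path contained in a leaf outside $\{x=0\}$. If not, fix $j$. There are then paths in leaves, arbitrarily close to $0$, along which $p\arg x-2\pi j$ runs from $-\pi$ to $\pi$ and stays between these values. The functions $c_j^+$ and $c_j^-+\tau_j$ glue to a function which is constant on such a path. At both endpoints $x^p<0$, so $c_j^\pm$ is $O(|x|^{-|\lambda|}e^{-1/(p|x|^p)})$ there. Hence $\tau_j=0$ for all $j$, a contradiction.

So on a leaf $L$ of this ball, outside $\{x=0\}$, the function $\log x$ is single-valued and $\arg x$ lies in an interval of length $4\pi$. For a suitable $\alpha$, the harmonic function $P:=\Re(e^{i\alpha}x^{-1/8})$ satisfies $P\geq\frac12|x|^{-1/8}\geq\frac12e^{u/8}$. For $\epsilon>0$, the function $H-\epsilon P$ is bounded above and is at most $u$. By Lemma \ref{L:max} it is non-positive. Hence $H=0$ on $L$.

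(2) Use the flow of $-v/a$ and put $t:=1/(px^p)$. Then $y(\zeta)=y(0)e^{-\zeta}$ and $dt/d\zeta=1/a$. Fix a bidisc in $N$ on which $|1/a-1|<1/10$. Suppose that $\Re\zeta\geq0$, and that $\zeta$ makes an angle at most $5\pi/6$ with $t(0)$. As long as the orbit along $[0,\zeta]$ stays in the bidisc,
$$|t(\zeta)-t(0)-\zeta|\leq\tfrac1{10}|\zeta|,\qquad|t(\zeta)|\geq\tfrac14(|t(0)|+|\zeta|)-\tfrac1{10}|\zeta|.$$
So the orbit never leaves the bidisc if it starts close enough to $0$.

One of the directions $e^{\pm i\pi/4}$ makes an angle at most $3\pi/4$ with $t(0)$. Flowing in that direction for a long time, we reach a point close to $0$ with $|\arg t|\leq\pi/3$. From this point the angle condition holds for all $\zeta\in\C_+$, and the flow gives $\psi$.
\end{proof}

\subsection{Blow-ups}

Suppose that $E=\{0\}$, with $n\geq2$ arbitrary. Let $\pi$ be a composition of point blow-ups over $0$, let $D:=\pi^{-1}(0)$, and let $\widetilde\Fc$ be the lifted foliation. We identify a leaf of $\Fc$ with its lift. Call $q\in D$ \emph{good} if the components of $D$ through $q$ are invariant and one of the following holds: $q$ is regular; $q$ is non-degenerate; or $n=2$ and $q$ is a non-tangent saddle-node.

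\begin{proposition}\label{P:blowup}
Let $L$ be a generalized separatrix which accumulates on $D$ only at good points. Then $L$ contains a generalized separatrix of $\widetilde\Fc$ in a small ball around a singular point $q\in D$.
\end{proposition}

\begin{proof}
Each $q\in D$ is the center of a standard chart $z^q$ of the blow-ups. In this chart $z$ is polynomial in $z^q$, and $z^q=P^q(z)/P_0^q(z)$, where the polynomial map $P^q$ and the polynomial $P_0^q$ have no common factor. We scale both by the same constant so that their norms are less than $1$ on $\B$. Let $N_q$ be a small ball $\{\|z^q\|<\rho\}$, and let $\tilde v$ generate $\widetilde\Fc$ there. Neither $P^q$ nor $P_0^q$ vanishes on $N_q\setminus D$.

If $q$ is good, then on $N_q\setminus D$
\begin{equation}\label{e:good}
|\tilde vu|\leq C,\qquad|\tilde vu|\leq C\|\tilde v\|/\|z^q\|.
\end{equation}
Indeed, up to a smooth function, $u$ is a linear combination of the $\log|x_i|$, where the $x_i$ are local equations of the components of $D$. By invariance the functions $\tilde vx_i/x_i$ are holomorphic. This gives the first inequality, and also the second when $q$ is regular or non-degenerate. At a non-tangent saddle-node, $D=\{x=0\}$ in the coordinates \eqref{e:Dulac}. So $|\tilde vu|\leq C(|x|^p+\|\tilde v\|)$, while $\|\tilde v\|\geq c(|x|^{p+1}+|y|)\geq c|x|^p\|z^q\|$.

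Cover the compact set $\overline L\cap D$ by finitely many balls $N_q$ centered on it. Apply Proposition \ref{P:asymptotic} to $z$ and to the corresponding $P^q$ and $P_0^q$. A subsequence of $x_k$ converges to a point of one of these balls $N_q$. Put $u_q:=-\log\|z^q\|$. Along this subsequence, $u_q/H$ and $\tilde vu_q/\tilde vH$ have the same real limit $a_q$. By \eqref{e:uf},
\begin{equation}\label{e:ratio}
\frac{\|\tilde v\|}{\|z^q\|\,|\tilde vH|}\to2|a_q|,\qquad\lim\frac{|\tilde vu|}{|\tilde vH|}\geq1.
\end{equation}
So \eqref{e:good} gives $a_q\neq0$. As $u_q$ is bounded below on $N_q$, we have $a_q>0$, and the subsequence tends to $q$. By \eqref{e:good} and \eqref{e:ratio}, $\|\tilde v\|/\|z^q\|$ stays bounded along it. Hence $q$ is singular.

Finally, take $w$ from Proposition \ref{P:asymptotic}(2) with $\eta$ small. On $\{w>0\}$ we have $u_q\geq a_qH/2\geq a_q/(2\eta)$. Since $z$ is determined by $z^q$, this set lies in $N_q$, and $w\leq C\log(\rho/\|z^q\|)$ on it. Lemma \ref{L:criteria}(2) applies to a component of $L\cap N_q$.
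\end{proof}

\section{Green potentials near a non-degenerate singularity: main estimates}\label{S:estimates}

We keep the setting of Subsection \ref{SS:nondeg} and assume that $W\neq\B$. The aim is to show that a harmonic current without mass on $W$ is $\ddc$-closed at $0$.

Fix $f\in\Cc_c^\infty(\B\setminus W)$ with $f\geq0$, and put $\psi:=Gf$. By \eqref{e:G}, $\psi$ is bounded and $\psi\leq Cu$. It vanishes on $W$. On $2\B\setminus W$ put
$$U:=1+u,\qquad Q:=U+\sum_\ell u_\ell.$$
Both functions are Lipschitz in the time of the flow.

\begin{lemma}\label{L:barrier}
We have $\psi\leq C\sqrt{U/Q}$ on $\B\setminus W$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth probability density with compact support in $\D$. For a small fixed $\epsilon>0$ and $x\in\B\setminus W$, set
$$\widetilde Q(x):=\int Q\big(\varphi_{\epsilon U(x)\xi}(x)\big)\,\vartheta(\xi)\,dA(\xi).$$
The flow involved stays in $2\B$, and $|\widetilde Q-Q|\leq U/2\leq Q/2$. In the time coordinate, $\widetilde Q=\Psi(\zeta,\epsilon U(\zeta))$, where $\Psi(\cdot,t)$ is the mollification of $Q$ at scale $t$. The first derivatives of $\Psi$ are bounded and its second derivatives are $O(1/t)$. Hence
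$$|v\widetilde Q|\leq C,\qquad|\Delta\widetilde Q|\leq C(U^{-1}+|\Delta u|).$$
For $b:=(U/\widetilde Q)^{1/2}$ we obtain, using \eqref{e:elliptic},
$$\frac{\Delta b}b\leq-\frac{|\Delta u|}{2U}-\frac{|vu|^2}{4U^2}+\frac C{\widetilde Q}\big(U^{-1}+|\Delta u|\big)\leq\frac{Cb^2-c}U\big(U^{-1}+|\Delta u|\big).$$
So for small $b_0>0$, the function $b$ is superharmonic on $\{b<b_0\}$. On this set $Q$ is large, so $f=0$ and $\psi$ is harmonic there. Let $M:=\sup\psi$. On each leaf outside $W$, the function $(\psi-2Mb/b_0)^+$ is subharmonic, bounded, and at most $Cu$. It vanishes by Lemma \ref{L:max}.
\end{proof}

\begin{proposition}\label{P:decay}
We have $\psi(x)\to0$ as $x\to0$.
\end{proposition}

\begin{proof}
Suppose that $\sigma:=\limsup_{x\to0}\psi(x)>0$. Choose $x_k\to0$ outside $W$ with $\psi(x_k)\to\sigma$.

\smallskip\noindent{\bf Step 1: rescaling.}
Let $r_k$ be the radius of the largest disc centered at $0$ on which $\zeta\mapsto\varphi_\zeta(x_k)$ is defined with values in $\B$. It is finite by Liouville's theorem. The map extends beyond the closed disc and reaches $\partial\B$ at a point $\zeta_k$ with $|\zeta_k|=r_k$. Put $\gamma_k(\xi):=\varphi_{\zeta_k\xi}(x_k)$ for $\xi\in\overline\D$.

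Since $u(\gamma_k(1))=0$, we have $u\circ\gamma_k\leq Cr_k|1-\xi|$. In particular $r_k\to\infty$. By \eqref{e:elliptic}, $-\Delta\sqrt U\geq cU^{-3/2}$. Green's formula on the disc then gives $\sqrt{U(x_k)}\geq c\,r_k^2\,r_k^{-3/2}$, that is, $U(x_k)\geq cr_k$.

The functions $r_k^{-1}u\circ\gamma_k$ are uniformly Lipschitz. Along a subsequence they converge uniformly to a superharmonic function $u^\infty$ with
$$0\leq u^\infty\leq C|1-\xi|,\qquad u^\infty(0)>0.$$
Thus $u^\infty>0$ on $\D$, and $\gamma_k\to0$ locally uniformly on $\D$.

The functions $\psi\circ\gamma_k$ are bounded, and harmonic on any given relatively compact subset of $\D$ for large $k$. Any limit is at most $\sigma$ and equals $\sigma$ at $0$, so it is the constant $\sigma$. By Lemma \ref{L:barrier}, there is a constant $K$ such that on each compact subset of $\D$, for large $k$,
\begin{equation}\label{e:comparable}
u\leq u_\ell\leq Ku\quad\text{along }\gamma_k,\text{ for all }\ell.
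\end{equation}
The constant $K$ depends on $\sigma$ but not on the compact subset.

\smallskip\noindent{\bf Step 2: a strictly superharmonic function.}
Put $F:=\sum_\ell\sqrt{uu_\ell}$. A direct computation gives
$$-\Delta\sqrt{uu_\ell}=\frac12\sqrt{\frac{u_\ell}u}\,|\Delta u|+\frac12\sqrt{\frac u{u_\ell}}\,|\Delta u_\ell|+\frac{\sqrt{uu_\ell}}4\Big|\frac{vu}u-\frac{vu_\ell}{u_\ell}\Big|^2.$$
So at points close to $0$ where \eqref{e:comparable} holds,
$$-\Delta F\geq\frac cu\sum_\ell\Big(|\Delta u|+|\Delta u_\ell|+\Big|vu_\ell-\frac{u_\ell}u\,vu\Big|^2\Big)\geq\frac{c'}u,$$
with $c'>0$. The last inequality follows from Lemma \ref{L:eigen}, since the ratios $u_\ell/u$ lie in the compact interval $[1,K]$.

Along a further subsequence, the uniformly Lipschitz functions $r_k^{-1}u_\ell\circ\gamma_k$ converge. So $r_k^{-1}F\circ\gamma_k$ converges to a function $F^\infty$ on $\D$ which satisfies, in the sense of distributions,
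$$0\leq F^\infty\leq C|1-\xi|,\qquad-\frac{\partial^2F^\infty}{\partial\xi\partial\overline\xi}\geq\frac{c'}{u^\infty}\geq\frac c{|1-\xi|}.$$
By the Riesz decomposition, for $0<t<1$,
$$C(1-t)\geq F^\infty(t)\geq c\int_\D\log\Big|\frac{1-t\xi}{\xi-t}\Big|\,\frac{dA(\xi)}{|1-\xi|}.$$
Divide by $1-t$ and let $t\to1$. Fatou's lemma shows that $(1-|\xi|^2)|1-\xi|^{-3}$ is integrable on $\D$. This is false, as one sees in a Stolz angle at $1$.
\end{proof}

\begin{corollary}\label{C:noflux}
A positive harmonic current $T$ which gives no mass to $W$ is $\ddc$-closed on $\B$.
\end{corollary}

\begin{proof}
Write $\ddc T=-\kappa\delta_0$ as in Corollary \ref{C:flux}. Let $\Phi\in\Cc_c^\infty(\B)$ be equal to $1$ near $0$, and choose $\chi$ with $\beta:=\chi(1)/2>0$. The function $f_0:=-\Delta\Phi$ has compact support in $\B\setminus\{0\}$, and $m(W)=0$. So for each $\epsilon>0$ there is $f\in\Cc_c^\infty(\B\setminus W)$ with $f\geq0$ and $\int(f_0-f)^+dm<\epsilon$.

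Put $w:=\chi(\Phi-Gf)$. It vanishes outside the support of $\Phi$, and $\Delta w\geq-(f_0-f)^+$. By Proposition \ref{P:decay}, $w\to2\beta$ at $0$. Choose $\Phi_1\in\Cc_c^\infty(\B)$, equal to $1$ near $0$, with $0\leq\beta\Phi_1\leq w$. Lemma \ref{L:Stokes}(1) gives
$$0\geq\int\Delta(w-\beta\Phi_1)\,dm\geq-\epsilon+\beta\kappa.$$
Hence $\kappa=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Each of the functions $w=u,H,g,g_j$ satisfies $0\leq w\leq u$ and $\Delta u\leq\Delta w\leq0$. So $\chi(w)$ vanishes near $\partial\B$, and
\begin{equation}\label{e:lower}
\Delta\chi(w)=\chi'(w)\Delta w+\chi''(w)|vw|^2\geq-\chi'(u)|\Delta u|.
\end{equation}
The right-hand side is integrable by Lemma \ref{L:Jensen}. Hence
$$I(w):=\int\Delta\chi(w)\,dm\in(-\infty,+\infty]$$
is well defined, and $I(u)=\nu(T,0)$.

The function $\chi(t)-t$ is bounded on $[0,\infty)$, and $u=H+g$. So $\chi(H)+\chi(g)-\chi(u)$ is bounded, and it belongs to $\mathcal W$. By Lemma \ref{L:Stokes}(2), $\Delta\chi(H)$ and $\Delta\chi(g)$ are integrable and
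\begin{equation}\label{e:additive}
\nu(T,0)=I(H)+I(g).
\end{equation}

We show that $I(g)=0$. By \eqref{e:gj}, $\chi(g_j)\in\mathcal W$, so $I(g_j)=0$. Moreover $\Delta\chi(g_j)\to\Delta\chi(g)$ pointwise. Fatou's lemma and \eqref{e:lower} give $I(g)\leq0$.

For the opposite inequality, let $M>0$. The bounded function $\chi(g-M)-\chi(g)$ belongs to $\mathcal W$. Therefore
$$I(g)=\int\Delta\chi(g-M)\,dm\geq-\int_{\{u>M\}}\chi'(u)|\Delta u|\,dm.$$
The last integral tends to $0$ as $M\to\infty$. So $I(g)=0$.

Since $\Delta H=0$, identity \eqref{e:additive} becomes
$$\nu(T,0)=\int\chi''(H)\,|vH|^2dm.$$
Here $\chi''$ is any non-negative test function on $(0,\infty)$ with integral $1$. So on $(0,\infty)$, the image of $|vH|^2m$ under $H$ is $\nu(T,0)$ times the Lebesgue measure. This is \eqref{e:main}.

On a generalized separatrix $H$ is unbounded, so the holomorphic function $vH$ has isolated zeros there. Hence $vH\neq0$ holds $m$-almost everywhere on $\Sc$. It follows that $\nu(T,0)=0$ if and only if $m(\Sc)=0$.
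\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nondeg}]
The first assertion is Proposition \ref{P:nondeg}. Suppose that $T$ gives no mass to $W$ near $0$, and shrink the ball so that it gives no mass to $W$ at all. If $W=\B$, then $T=0$. Otherwise $T$ is $\ddc$-closed by Corollary \ref{C:noflux}. As $\Sc\subset W$, Theorem \ref{T:main} gives $\nu(T,0)=0$.

Conversely, suppose that $\nu(T,0)=0$. Then $T$ is $\ddc$-closed by Corollary \ref{C:flux}. By Theorem \ref{T:main} it gives no mass to $\Sc$, which contains $W\setminus\{0\}$ near $0$.
\end{proof}

The next lemma supplies currents with positive Lelong number, at any singularity.

\begin{lemma}\label{L:Green-current}
Let $\rho$ be a finite positive measure with compact support in $\B^*$. The measure $m_\rho$ defined by $\int f\,dm_\rho:=\int Gf\,d\rho$ corresponds, near $0$, to a directed positive $\ddc$-closed current $T_\rho$. If $\rho(\Sc)>0$, then $\nu(T_\rho,0)>0$. If $\rho$ gives no mass to any leaf, then $T_\rho$ is diffuse.
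\end{lemma}

\begin{proof}
By \eqref{e:G}, the positive current tangent to $\Fc$ defined by $m_\rho$ has finite mass, and $\ddc T_\rho=-\rho$ on $\B$. Let $\B'$ be a small ball centered at $0$ and disjoint from the support of $\rho$. Let $\Sc'$ be the union of its generalized separatrices. By Lemma \ref{L:criteria}(4), $G(\mathbf 1_{\Sc'})>0$ on $\Sc$. So $m_\rho(\Sc')>0$ if $\rho(\Sc)>0$, and Theorem \ref{T:main} applies in $\B'$. The last assertion holds because $G(\mathbf 1_L)$ vanishes outside the leaf $L$.
\end{proof}

Taking for $\rho$ a Dirac mass at a point of $\Sc$, we get a current with positive Lelong number carried by a single generalized separatrix.

\begin{proof}[Proof of Theorem \ref{T:plane}]
A leaf which contains a separatrix lies in $\Sc$. Let $q\in\Pc$. We claim that every point outside $D$ and close to $q$ lies in $\Sc$.

If $q$ is a node, the set $W$ of the lifted foliation at $q$ is a neighborhood of $q$. Proposition \ref{P:nondeg} gives a map from $\C_+$ which tends exponentially to $q$, and its composition with $\pi$ satisfies \eqref{e:halfplane}. If $q$ is a tangent saddle-node, then $\{y=0\}\subset D$ in the coordinates \eqref{e:convergent}, so $\|\pi\|\leq C|y|$. Lemma \ref{L:saddle-node}(2) gives \eqref{e:halfplane} for the points with $x\neq0$. The points with $x=0$ lie on a separatrix. This proves the claim, so a leaf accumulating at $\Pc$ lies in $\Sc$.

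Conversely, let $L\subset\Sc$ be a leaf which does not accumulate at $\Pc$. If it accumulates at a non-invariant component of $D$, it contains a punctured plaque transverse to this component, hence a separatrix. Otherwise it accumulates only at good points. By Proposition \ref{P:blowup}, it contains a generalized separatrix at a singular point $q\notin\Pc$. If $q$ is non-degenerate, then $W$ consists of two curves at $q$, and we apply Proposition \ref{P:nondeg}. If $q$ is a saddle-node, we apply Lemma \ref{L:saddle-node}(1). In both cases $L$ contains a separatrix at $q$, whose image under $\pi$ is a separatrix at $0$. This proves the description of $\Sc$.

If (b) holds, then in every small ball $\Sc$ is a finite union of leaves, and (a) follows from Theorem \ref{T:main}. If (b) fails, then $\Pc\neq\varnothing$ or $D$ has a non-invariant component. In both cases $\Sc$ contains a closed Euclidean ball. Lemma \ref{L:Green-current}, applied to the Lebesgue measure on this ball, shows that (a) fails.
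\end{proof}

\section{Proof of the global result and concluding remarks}\label{S:global}

We use the following result of Dinh--Nguy\^en--Sibony \cite[Lemma 2.5]{DNS1}. Let $S$ be a positive current of bidimension $(1,1)$ on a compact complex manifold. If $\ddc S$ is a negative measure outside a finite set, then $\ddc S=0$.

\begin{proof}[Proof of Theorem \ref{T:global}]
Let $T$ be a positive harmonic current and let $E$ be the singular set. By Corollary \ref{C:flux} and the result just quoted, $T$ has finite mass and is $\ddc$-closed on $X$.

Suppose that $T$ gives mass to a leaf $L$. Its restriction to $L$ is $h[L]$, with $h$ positive and harmonic. The current $S:=\frac h{1+h}[L]$ is at most $T$. Outside $E$, the measure $-\ddc S$ is a positive multiple of $(1+h)^{-3}dh\wedge d^ch$ on $L$; it is locally finite by Harnack's inequality. Hence it vanishes, and $h$ is constant. So $L$ has finite area, and it meets each relatively compact flow box in finitely many plaques. Thus $L$ is a closed analytic curve in $X\setminus E$. By the Remmert--Stein theorem, $\overline L$ is an invariant compact analytic curve, which is excluded. Therefore $T$ is diffuse.

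At a regular point $x$ on the plaque $P_t$, the Lelong number is $h_t(x)\mu(\{t\})=0$. At a singular point of type (1), $W$ is a union of curves, and Theorem \ref{T:nondeg} applies. At a point of type (2), Theorem \ref{T:plane} applies.
\end{proof}

At a degenerate singularity, the Main Theorem can fail for a current which is $\ddc$-closed only outside the origin.

\begin{example}
Let $\epsilon:=3+2\sqrt2$, and let $b\mapsto b'$ be the conjugation of $\Z[\sqrt2]$. Write $y_j:=\Im w_j$. Let $\Gamma$ be the group of the maps
$$(w_1,w_2)\mapsto(\epsilon^kw_1+b,\ \epsilon^{-k}w_2+b'),\qquad k\in\Z,\ b\in\Z[\sqrt2],$$
acting on $\{y_1,y_2>0\}$. Adding one point to the quotient gives a normal surface $Y$, a Hilbert modular cusp. The sets $\{y_1y_2>t\}$ form a basis of punctured neighborhoods of this point \cite{Hi}. Embed the germ in $(\C^n,0)$. The vector field
$$\Big(\sum_{k\in\Z}\epsilon^{-k}e^{2\pi i(\epsilon^kw_1+\epsilon^{-k}w_2)}\Big)\frac\partial{\partial w_1}$$
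is $\Gamma$-invariant. By normality it is the restriction to $Y$ of a holomorphic vector field $v$ on a small ball $\B$, and $v(0)=0$.

The $\Gamma$-invariant form $(y_1/y_2)\,i\,dw_2\wedge d\overline w_2$ defines a directed positive current $T$ carried by $Y$. It has no mass on $E$ and is $\ddc$-closed on $\B\setminus\{0\}$. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\leq t_0$ and to $1$ for large $t$, with $t_0$ large. Then
$$\langle T,\ddc\vartheta(y_1y_2)\rangle=C\int t\,\vartheta''(t)\,dt=-C\neq0.$$
As in the proof of Corollary \ref{C:flux}, this implies that $\nu(T,0)>0$.

However, $Y$ contains no generalized separatrix. Modulo $\Gamma$, Hirzebruch's resolution of $Y$ is covered by finitely many charts with coordinates of the form $e^{2\pi i(\mu_1w_1+\mu_2w_2)}$, $\mu_j\in\R$. In each chart $\|z\|$ is bounded below by a constant times a monomial. Hence $u\leq C\sqrt{y_1y_2}$ near $0$ on $Y$. On a slice $w_2=\mathrm{const}$, extend $H$ by zero outside the preimage of $\B$. The result extends across the isolated zeros of $v$ as a subharmonic function. It vanishes for small $y_1$ and is $O(\sqrt{y_1})$, so it is zero by the Phragm\'en--Lindel\"of principle.
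\end{example}

\begin{remark}
For any isolated singularity, Corollary \ref{C:flux} and Theorem \ref{T:main} show that a positive harmonic current has zero Lelong number if and only if it is $\ddc$-closed at $0$ and gives no mass to $\Sc$. In the non-degenerate case the first condition follows from the second. We do not know whether this remains true at degenerate isolated singularities, even for $n=2$.
\end{remark}

\begin{remark}
Propositions \ref{P:nondeg} and \ref{P:blowup} also determine $\Sc$ for degenerate isolated singularities in any dimension, provided that point blow-ups lead to an invariant divisor $D$ carrying only non-degenerate singular points $q$. In that case $\Sc$ is the union of the leaves which meet, arbitrarily close to some $q$, the set $W$ of the lifted foliation at $q$. For a general degenerate singularity in dimension $n\geq3$, we have only the function-theoretic description of Lemma \ref{L:criteria}. A description in terms of a resolution remains open.
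\end{remark}

\end{document}
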